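\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Contract}{\textsc{Contract}}
\newcommand{\Expand}{\textsc{Expand}}

\title{Hypergraph Unreliability in Polylogarithmic Parallel Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unreliability of a hypergraph is the probability that independent hyperedge failures disconnect it. Cen, Li, and Panigrahi (STOC 2024) approximated it in randomized quasi-polynomial time. Zheng (2026) recently gave a fully polynomial scheme, which is sequential and uses polynomially many random bits.

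We show that the problem has an RNC approximation scheme: a $(1\pm\eps)$-approximation can be computed with polynomial work and polylogarithmic depth, for arbitrary ranks and arbitrary failure probabilities. Along the way, we obtain an RNC algorithm for the exact minimum cut of a hypergraph with binary weights. We then show that polylogarithmically many random bits suffice, with the work still polynomial and the depth still polylogarithmic. This rests on a structural theorem: in every hypergraph, it is very unlikely that the failures cause a disconnection without also destroying a cut of polylogarithmic weight.
\end{abstract}

\section{Introduction}

The input to the hypergraph unreliability problem is a hypergraph $G=(V,E)$, with $n$ vertices and $m$ hyperedges, in which each hyperedge $e$ fails independently with a given probability $p_e$. The task is to estimate $u(G)$, the probability that the surviving hyperedges do not connect $V$. For graphs, Karger~\cite{Kar99} gave the first fully polynomial randomized approximation scheme (FPRAS). The running time for a common failure probability is now almost linear~\cite{CLP25}.

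Karger's scheme lists the near-minimum cuts, and a hypergraph of large rank can have exponentially many of them. Cen, Li, and Panigrahi~\cite{CLP24} got around this obstacle for a common failure probability $p$. They proved that $p^\lambda\le u(G)\le n^2p^\lambda$, where $\lambda$ is the minimum cut value. From this they derived a randomized $(1\pm\eps)$-approximation in $m^{O(\log n)}$ time, and one in $m\cdot n^{O(\log^2 n)}$ time with an exponentially small additive error. Zheng~\cite{Zhe26} turned the proof of their inequality into an importance sampler. This gives an FPRAS, also for unequal failure probabilities.

Zheng's sampler follows a Markov chain whose transition rules are recomputed after each of up to $n-2$ contractions, and it uses polynomially many random bits. In this paper, we show that neither the long chain of dependent steps nor the large supply of randomness is needed.

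\subsection{Our Results}

Throughout, $N$ is the length of the input plus $\lceil 1/\e\rceil$, and hyperedges are listed explicitly. The \emph{weight} of a hyperedge is $w_e=\ln(1/p_e)$. We give two algorithms. The first is the simpler one.

\begin{theorem}\label{thm:first}
There is a randomized algorithm with $\poly(N)$ work and $\log^{O(1)}N$ depth that returns $X\in(1\pm\eps)u(G)$ with probability at least $1-1/N$. The failure probabilities may be given as rational numbers $p_e$, or through rational weights $w_e$ written in binary. In the latter case, the output is $\ln X$.
\end{theorem}

With binary weights, the problem contains exact weighted minimum cut. Maximum flow is not a usable subroutine here, because it is P-complete for binary capacities~\cite{GSS82}. We therefore show that weighted hypergraph minimum cut is in RNC (Lemma~\ref{lem:mincut}). For graphs this is due to Karger~\cite{Kar93}. We know of no earlier such result for hypergraphs.

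The second algorithm removes almost all of the randomness.

\begin{theorem}\label{thm:second}
For rational failure probabilities $p_e$, the guarantees of Theorem~\ref{thm:first} can be achieved with $\log^{O(1)}N$ random bits.
\end{theorem}

Even when run sequentially, this is an FPRAS that uses exponentially fewer random bits than that of~\cite{Zhe26}. Taking the median over all random strings gives a deterministic algorithm of depth $\log^{O(1)}N$ and quasi-polynomial work. By the standard simulation of depth by space, hypergraph unreliability can therefore be approximated deterministically in space $\log^{O(1)}N$.

Theorem~\ref{thm:second} relies on the following structural result. We say that a cut \emph{fails} if all of its hyperedges fail.

\begin{theorem}\label{thm:light}
There is an absolute constant $c\ge1$ such that the following holds for all $L\ge2$ and all weighted hypergraphs with at most $e^L$ vertices. The probability that the hypergraph disconnects, but no cut of weight at most $L^c$ fails, is at most $e^{-L}$.
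\end{theorem}

There is no assumption on the rank, the weights, or the minimum cut. The expected number of failed heavy cuts can be exponential in $n$, so a union bound does not prove this.

The exponents in all three theorems are large, and we have not optimized them. We do not obtain a deterministic polynomial-time scheme. Section~\ref{sec:conclusion} shows that such a scheme would derandomize monotone DNF counting.

\subsection{Our Techniques}

We start from the recursion of~\cite{CLP24}. It branches on the first surviving hyperedge of large rank, and it applies random contraction once no such hyperedge is left. After discarding the rare contractions that make no progress, we get a tree of depth $O(\log n)$ and quasi-polynomial size. We traverse this tree one level at a time, keeping a polynomial-size sample of each level. The inequality of~\cite{CLP24} gives the value of every node within a factor $n^2$, which is enough to control the variance of the sample. Resampling of this kind is familiar from ``go with the winners'' algorithms~\cite{AV94}. For the minimum cuts, we parallelize the dampened contraction process of Chandrasekaran, Xu, and Yu~\cite{CXY18}.

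To save random bits, we split each random contraction into thin slices and draw each slice with bounded independence. This follows the iterated restriction method of Ajtai and Wigderson~\cite{AW85}. Bounded independence is known to keep a well-connected graph connected~\cite{AKL21,DMVZ20}. We need more, namely that it preserves the \emph{probability} of disconnection up to a small relative error. By Theorem~\ref{thm:light}, disconnection is essentially the failure of a light cut. A light cut avoids a thin slice with constant probability. So, as a function of one slice, the event is computed by a shallow decision tree, which bounded independence fools.

The proof of Theorem~\ref{thm:light} first reduces to outcomes with exactly two components. It then contracts hyperedges in random order until $k$ vertices have become $k^{0.99}$. If the ranks are not too large, this leaves a constant fraction of every hyperedge's weight unexamined. Otherwise many vertices would have low degree, and several would end up isolated. Since $O(\log\log n)$ such stages suffice, the total loss is polylogarithmic. Hyperedges of very large rank break this argument, but their total weight is a small power of $k$. We bound their contribution by a second recursion, on total weight.

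\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:first}, \ref{sec:second}, and~\ref{sec:light} prove Theorems~\ref{thm:first}, \ref{thm:second}, and~\ref{thm:light}, in that order. Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Hypergraphs.}
In a weighted hypergraph $H$, hyperedge $e$ fails with probability $e^{-w_e}$. Its \emph{rank} is $|e|$. Parallel hyperedges are allowed, and hyperedges of rank less than two are always discarded. Contracting a hyperedge merges its vertices. For a nonempty proper subset $S$ of the vertices, the cut $\partial S$ consists of the hyperedges meeting both $S$ and its complement. The \emph{degree} of a vertex $v$ is $w(\partial v)$.

Let $\lambda(H)$ be the minimum weight of a cut, and let $\Psi(H)=e^{-\lambda(H)}$. For a single vertex, $\lambda=\infty$ and $u=\Psi=0$. Contraction never decreases $\lambda$.

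\begin{lemma}[{\cite[Lemma 3.4]{CLP24}}]\label{lem:clp}
If $H$ has at most $n$ vertices, then $\Psi(H)\le u(H)\le n^2\Psi(H)$.
\end{lemma}

This is stated in~\cite{CLP24} for equal weights. Rational weights reduce to equal weights by taking parallel copies, and real weights follow by continuity.

\paragraph{Exposure.}
Give each hyperedge $e$ an independent Poisson process of rate $w_e$ on $[0,1]$, and let $e$ survive if its process has a point. To \emph{expose} $e$ up to time $t$ is to reveal whether there is a point in $[0,t]$. We may expose hyperedges adaptively and up to different times.

The \emph{residual hypergraph} is obtained by contracting the hyperedges found to survive, and multiplying every other weight by the length of its unexposed interval. Conditioned on what has been revealed, the rest of the experiment is the failure experiment on the residual hypergraph. In particular, the residual hypergraph has expected unreliability $u(H)$.

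\paragraph{Parameters and rounding.}
By padding, we assume that $N$ exceeds a large absolute constant. Set $K=\lceil30\ln N\rceil$.

We contract the hyperedges with $p_e=0$ and delete those with $p_e=1$. As a function of one $p_e$, the unreliability has the form $a+bp_e$ with $a,b\ge0$. So changing one weight by $t$ changes it by a factor of at most $e^{|t|}$. We round all weights to integer multiples of a unit of size $\Theta(\eps/m)$, with error at most $\eps/(10m)$ each. It then suffices to find a $(1\pm\eps/2)$-approximation. If the $p_e$ are given as rationals, then $w_e\le N$, so these integers are at most $\poly(N)$.

\section{Random Contraction with Resampling}\label{sec:first}

In this section, we prove Theorem~\ref{thm:first}.

\subsection{Algorithm Description}

\paragraph{Base cases.}
Two hypergraphs are called \emph{terminal}. One is the single vertex $\mathbf 0$, with $u=0$. The other is the hypergraph $\mathbf 1$ with two vertices and no hyperedges, with $u=1$.

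\paragraph{Small hypergraphs.}
A hypergraph $H$ on $k\ge2$ vertices is \emph{small} if all its ranks are at most $k/20$. For such $H$, with $\lambda=\lambda(H)$, the procedure $\Contract(H)$ acts as follows.
\begin{enumerate}
\item If $\lambda\le2K$, expose everything. Return $\mathbf 0$ if the outcome is connected, and $\mathbf 1$ otherwise.
\item If $\lambda>2K$, let $\sigma$ be the power of two with $K<\sigma\lambda\le2K$. Expose all hyperedges up to time $\sigma$. Return the residual hypergraph if it has at most $3k/4$ vertices, and $\mathbf 0$ otherwise.
\end{enumerate}

\paragraph{General hypergraphs.}
The procedure $\Expand(H)$ returns a list of pairs, each consisting of a coefficient and a hypergraph. For terminal $H$, it returns $(1,H)$. Otherwise, let $H$ have $k$ vertices, and let $e_1,\dots,e_\ell$ be its hyperedges of rank more than $k/20$. As in~\cite{CLP24}, we branch on the first of these that survives:
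\begin{align*}
H_i&=(H-\{e_1,\dots,e_{i-1}\})/e_i, & \pi_i&=e^{-(w_{e_1}+\dots+w_{e_{i-1}})}(1-e^{-w_{e_i}}) \qquad(1\le i\le\ell),\\
H_0&=H-\{e_1,\dots,e_\ell\}, & \pi_0&=e^{-(w_{e_1}+\dots+w_{e_\ell})}.
\end{align*}
Then $H_0$ is small, and
\begin{equation}\label{eq:branch}
u(H)=\sum_{i=0}^\ell\pi_iu(H_i),\qquad \pi_0\Psi(H_0)\le\Psi(H).
\end{equation}
The inequality holds because $\lambda(H)\le\lambda(H_0)+w_{e_1}+\dots+w_{e_\ell}$. The procedure returns $(\pi_i,H_i)$ for $1\le i\le\ell$, together with $(\pi_0,\Contract(H_0))$.

\paragraph{Main loop.}
The algorithm maintains a list of pairs $(a_j,G_j)$, initially just $(1,G)$. Let $Q=\lceil e^{4K}\rceil$. It runs $D=\lceil40\ln n\rceil$ rounds of the following form.
\begin{enumerate}
\item Compute every $\lambda(G_j)$, and let $S=\sum_ja_j\Psi(G_j)$. If $S=0$, stop and output $0$.
\item Choose probabilities $P_j\ge a_j\Psi(G_j)/(2S)$ with $\sum_jP_j\le1$, and with $P_j=0$ when $G_j=\mathbf0$. By rounding up, we take them to be multiples of $1/R$, where $R$ is a power of two between four and eight times the length of the list.
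\item Build a new list from $Q$ draws. A draw picks index $j$ with probability $P_j$, and picks nothing with the remaining probability. If it picks $j$, it runs $\Expand(G_j)$. For each returned pair $(\pi,H)$, it adds $(a_j\pi/(QP_j),H)$ to the new list.
\end{enumerate}
The output is the sum of the coefficients of $\mathbf1$ in the final list.

\subsection{Correctness}

The analysis uses only three properties of $\Contract$, which we prove at the end of this subsection.

\begin{lemma}\label{lem:contract}
Let $H$ be small with $k$ vertices, and let $H'=\Contract(H)$. Then:
\begin{enumerate}
\item[(a)] $H'$ is terminal or has at most $3k/4$ vertices;
\item[(b)] $\Psi(H')\le e^{2K}\Psi(H)$;
\item[(c)] $|\E[u(H')]-u(H)|\le e^{-K/2}u(H)$.
\end{enumerate}
\end{lemma}

Define the \emph{value} of a list to be $\sum_ja_ju(G_j)$.

\begin{lemma}\label{lem:round}
Suppose a round starts from a list of value $X$, and its draws are pairwise independent. With probability at least $1-e^{-K/2}$, the new list has value in $(1\pm2e^{-K/2})X$.
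\end{lemma}

\begin{proof}
The new value is the average of $Q$ copies of a variable $Y$. Here $Y=0$ if the draw picks nothing. If it picks $j$, then $Y=(a_j/P_j)\sum\pi\,u(H)$, summed over the output of $\Expand(G_j)$. By~\eqref{eq:branch} and Lemma~\ref{lem:contract}(c), we have $\E[Y]\in(1\pm e^{-K/2})X$.

By~\eqref{eq:branch} and Lemmas~\ref{lem:clp} and~\ref{lem:contract}(b), the sum is at most $n^2\Psi(G_j)+n^2e^{2K}\Psi(G_j)$. Since $S\le X$, this gives $Y\le4n^2e^{2K}X$. So the variance of the average is at most $\E[Y^2]/Q\le8n^2e^{-2K}X^2$. By Chebyshev's inequality, a deviation of $e^{-K/2}X$ has probability at most $8n^2e^{-K}\le e^{-K/2}$.
\end{proof}

Contracting a hyperedge $e$ of rank more than $k/20$ removes $|e|-1\ge|e|/2>k/40$ vertices. Together with Lemma~\ref{lem:contract}(a), this shows that all hypergraphs are terminal after $D$ rounds. The output is therefore the value of the final list, while the initial value is $u(G)$. Since $e^{-K/2}\le N^{-15}$, Lemma~\ref{lem:round} shows that the output lies in $(1\pm\eps/4)u(G)$ with probability at least $1-N^{-2}$.

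It remains to prove Lemma~\ref{lem:contract}. The next claim gives a short witness for a contraction that makes no progress.

\begin{claim}\label{claim:triple}
Let $H$ be small with $k$ vertices and minimum cut $\lambda$. Suppose that contracting a set $F$ of hyperedges leaves more than $3k/4$ vertices. Then there is a set of at most three vertices whose hyperedges avoid $F$ and have total weight at least $2\lambda$.
\end{claim}

\begin{proof}
Let $U$ be the set of vertices in no hyperedge of $F$. The contraction leaves at most $|U|+(k-|U|)/2$ vertices, so $|U|>k/2$. Let $Z$ be any set of hyperedges with $w(Z)<2\lambda$. Then $\sum_{v\in U}w(\partial v\cap Z)\le2\lambda\cdot k/20$, so some $v\in U$ has $w(\partial v\cap Z)\le\lambda/5$. Adding $\partial v$ to $Z$ increases its weight by at least $4\lambda/5$. Starting from $Z=\emptyset$, three such steps suffice.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
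Part (a) holds by construction. If $\lambda\le2K$, then $\Psi(H')\le1\le e^{2K}\Psi(H)$ and $\E[u(H')]=u(H)$.

If $\lambda>2K$, the residual hypergraph has minimum cut at least $(1-\sigma)\lambda\ge\lambda-2K$, which gives (b). By Claim~\ref{claim:triple}, it is replaced by $\mathbf0$ with probability at most $k^3e^{-2\sigma\lambda}$. By Lemma~\ref{lem:clp}, the expected unreliability lost in this way is at most
\[
k^3e^{-2\sigma\lambda}\cdot k^2e^{-(1-\sigma)\lambda}\le k^5e^{-K}u(H)\le e^{-0.8K}u(H).\qedhere
\]
\end{proof}

\subsection{Depth and Work}\label{sec:depth}

The only step that needs a new parallel algorithm is the minimum cut computation.

\begin{lemma}\label{lem:mincut}
The minimum cut of a hypergraph with binary weights can be computed in RNC.
\end{lemma}

\begin{proof}
We run a continuous-time contraction process in phases. Let $k_0$ be the number of vertices at the start of a phase, and let $k$ be the current number. Call a hyperedge \emph{big} if its rank at the start of the phase exceeds $k_0/4$. A big hyperedge is contracted at rate $w_e(1-|e|/k)$, where $|e|$ is its current rank. This is the dampening factor of~\cite{CXY18}. Every other hyperedge is contracted at rate $w_e$.

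The phase ends when a big hyperedge is contracted or when $k\le k_0/2$. In both cases $k\le7k_0/8$, so there are $O(\log n)$ phases. The process stops when all rates are zero.

During a phase, every rate lies between $w_e(1-|e|/k)$ and $2w_e(1-|e|/k)$. Hence a hyperedge containing all current vertices is never contracted, and $k\ge2$ throughout. At the end, every remaining hyperedge contains all vertices. The remaining hyperedges therefore form a cut, which we output.

Fix a minimum cut $C$, and suppose that none of its hyperedges has been contracted. Every degree is at least $w(C)$, so $\sum_ew_e|e|\ge k\,w(C)$. Equivalently,
\[
\sum_{e\notin C}w_e\frac{|e|}k\ \ge\ h:=\sum_{e\in C}w_e\Big(1-\frac{|e|}k\Big).
\]
Let $M=(k-1)^{-4}$ while $C$ is intact, and $M=0$ afterwards. It drops to zero at rate at most $2h$. A hyperedge $e\notin C$ has $|e|<k$, and contracting it multiplies $M$ by
\[
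\Big(\frac{k-1}{k-|e|}\Big)^4\ge1+\frac{4(|e|-1)}{k-|e|}.
\]
So the relative rate of increase of $M$ is at least $4\sum_{e\notin C}w_e(|e|-1)/k\ge2h$. Thus $M$ is a submartingale. Since $M\le1$, the cut $C$ is intact at the end with probability at least $n^{-4}$, and then the output is $C$. We take the best of polynomially many parallel runs.

To simulate a phase, draw an exponential time for each hyperedge that is not big, and sort these times. Compute the connected components of all prefixes in parallel. This determines the rate of each big hyperedge as a step function of time, valid until the phase ends. Each big hyperedge draws a unit exponential and finds when its integrated rate reaches that value. Comparing these times locates the end of the phase. Only the order of events matters. With polynomially many bits of precision, this order is correct except with exponentially small probability.
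\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
There are $O(\log n)$ rounds, and each list has at most $Q(m+1)=\poly(N)$ entries. In each hypergraph, the weights are the input weights times a common rational factor of polynomial length. A round consists of parallel computations of minimum cuts, connected components, prefix sums, exponentials, and logarithms. All of these take polylogarithmic depth and polynomial work. We repeat Lemma~\ref{lem:mincut} enough times that all minimum cuts are correct with probability $1-N^{-2}$.

We store coefficients through their logarithms, with additive error at most $e^{-K}$ per round. We round the sampling probabilities in $\Contract$ to $10K$ bits. This changes the distribution of its output by $O(m2^{-10K})$ in total variation. Since $u(H')\le n^2e^{2K}u(H)$ always holds, $\E[u(H')]$ changes by less than $e^{-K}u(H)$. Both errors fit within the slack in the bounds above.
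\end{proof}

\section{Pseudorandom Contraction}\label{sec:second}

In this section, we derive Theorem~\ref{thm:second} from Theorem~\ref{thm:light}. Set $L=4K$, and let $c$ be the constant of Theorem~\ref{thm:light}.

\subsection{Algorithm Description}

A \emph{$\rho$-slice} of $H$ is a random set $\omega$ of hyperedges such that $\Pr[e\in\omega]=1-e^{-\rho w_e}$ and these events are $33L$-wise independent. Let $H_\omega$ be obtained by contracting $\omega$ and multiplying all weights by $1-\rho$.

We replace $\Contract(H)$ by the following procedure. Let $\lambda=\lambda(H)$, and let $\rho$ be the largest power of two that is at most $1/(2L^c\max\{\lambda,2K\})$. Apply $T$ slices with parameter $\rho$, one after another and with independent seeds. Write $\sigma=1-(1-\rho)^T$.
\begin{enumerate}
\item If $\lambda\le2K$, let $T$ be least such that $(1-\rho)^T\sum_ew_e\le e^{-4K}$. Return $\mathbf0$ if one vertex remains, and $\mathbf1$ otherwise.
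\item If $\lambda>2K$, let $T$ be least such that $\sigma\lambda\ge K$. Return the resulting hypergraph if it has at most $3k/4$ vertices, and $\mathbf0$ otherwise.
\end{enumerate}
In the first case, $T=O(K^2L^c)$, because the total weight is $\poly(N)$. In the second case, each slice increases $\sigma\lambda$ by at least $\rho\lambda/2\ge1/(8L^c)$ and by at most $1$. Hence $T=O(KL^c)$ and $\sigma\lambda\le2K$.

\subsection{Bias of the Estimator}

The main step is to show that a single slice nearly preserves the unreliability.

\begin{lemma}\label{lem:slice}
Let $H$ have at most $n$ vertices, and let $0\le\lambda\le\lambda(H)$. If $\omega$ is a $\rho$-slice with $\rho\le1/(2L^c\max\{\lambda,1\})$, then
\[
|\E[u(H_\omega)]-u(H)|\le13n^2e^{-\lambda-L}.
\]
\end{lemma}

We first use this to analyze the new procedure.

\begin{lemma}\label{lem:pcontract}
Lemma~\ref{lem:contract} holds for the new procedure.
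\end{lemma}

\begin{proof}
Parts (a) and (b) follow as before. After $j\le T$ slices, the minimum cut is at least $(1-\rho)^j\lambda\ge\lambda-2K$. By Lemma~\ref{lem:slice}, the slices together change the expected unreliability by at most
\[
13Tn^2e^{2K-L}e^{-\lambda}\le e^{-K}u(H).
\]
It remains to bound the effect of the final replacement.

If $\lambda\le2K$, the remaining weight is at most $e^{-4K}$. Replacing the hypergraph by a terminal then changes its unreliability by at most $e^{-4K}\le e^{-2K}u(H)$.

Suppose $\lambda>2K$. We may regard every slice as drawn on all hyperedges of $H$, so that the slices are independent. Fix a set $Z$ with $w(Z)\ge2\lambda$. For the slice numbered $j\ge0$, put $x=2\lambda\rho(1-\rho)^j\le0.1$. The number of hyperedges of $Z$ in this slice has mean $\mu\ge1-e^{-x}$ and variance at most $\mu$. By the second moment method, it is zero with probability at most
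\[
\frac1{1+\mu}\le\frac1{2-e^{-x}}\le e^{-0.9x}.
\]
So all slices avoid $Z$ with probability at most $e^{-1.8\sigma\lambda}$. By Claim~\ref{claim:triple} and Lemma~\ref{lem:clp}, the replacement by $\mathbf0$ loses at most
\[
k^3e^{-1.8\sigma\lambda}\cdot k^2e^{-(1-\sigma)\lambda}\le k^5e^{-0.8K}u(H)\le e^{-0.6K}u(H).
\]
Adding the errors proves (c).
\end{proof}

The proof of Lemma~\ref{lem:slice} has two ingredients. The first is a version of Theorem~\ref{thm:light} with relative error.

\begin{corollary}\label{cor:relative}
Let $H$ have at most $n\le e^L$ vertices, and let $0\le\lambda\le\lambda(H)$. The probability that $H$ disconnects, but no cut of weight at most $L^c\max\{\lambda,1\}$ fails, is at most $n^2e^{1-\lambda-L}$.
\end{corollary}

\begin{proof}
Let $\tau=1/\max\{\lambda,1\}$, and expose everything up to time $1-\tau$. By Lemma~\ref{lem:clp}, more than one vertex remains with probability at most $n^2e^{-(1-\tau)\lambda}\le n^2e^{1-\lambda}$. Now apply Theorem~\ref{thm:light} to the residual hypergraph, whose weights are $\tau w$.
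\end{proof}

The second ingredient combines the canonical decision tree from the switching lemma~\cite{Has86} with inclusion--exclusion, as in~\cite{EGL92}.

\begin{lemma}\label{lem:fool}
Let $\mathcal A$ be any family of sets of hyperedges with $\rho\,w(A)\le1$ for all $A\in\mathcal A$. Consider the probability that $\omega$ avoids some $A\in\mathcal A$. Its values for a $\rho$-slice and for a fully independent $\rho$-slice differ by at most $2e^{-L}$.
\end{lemma}

\begin{proof}
Let $d=3L$. We build a decision tree with at most $d$ rounds. A round takes the first $A\in\mathcal A$ that is not yet known to meet $\omega$. If there is no such $A$, it answers ``no''. Otherwise, it queries the hyperedges of $A$ until one is found in $\omega$, and it answers ``yes'' if none is found. Under full independence, each round answers with probability at least $1/e$. So the tree ends without an answer with probability at most $(1-1/e)^d\le e^{-L}$.

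A leaf is an event of the form $B\subseteq\omega$ and $Z\cap\omega=\emptyset$, where $|B|\le d$ and $\rho\,w(Z)\le d$. The probability of $B\subseteq\omega$ is the same under both distributions. Conditioned on it, the hyperedges of $Z$ are still $10d$-wise independent. By the Bonferroni inequalities, the two conditional probabilities of $Z\cap\omega=\emptyset$ differ by at most $d^{10d}/(10d)!\le e^{-13d}$.

Moreover, $\Pr[B\subseteq\omega]$ is at most $e^d$ times the probability of the leaf under full independence. So the differences in leaf probabilities sum to at most $e^{-12d}\le e^{-L}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
Let $\xi$ be the set of survivors in a fully independent experiment with weights $(1-\rho)w$. Let $g(\omega,\xi)$ be the indicator that $\omega\cup\xi$ avoids some cut of $H$ of weight at most $2L^c\max\{\lambda,1\}$.

For \emph{every} fixed $\omega$, the hypergraph $H_\omega$ has minimum cut at least $(1-\rho)\lambda\ge\lambda-1$. Since $1-\rho\ge1/2$, Corollary~\ref{cor:relative} gives
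\[
0\le u(H_\omega)-\E_\xi[g(\omega,\xi)]\le n^2e^{2-\lambda-L}.
\]
For fixed $\xi$, the function $g(\cdot,\xi)$ has the form in Lemma~\ref{lem:fool}. It is identically zero unless $\xi$ leaves $H$ disconnected, which has probability at most $n^2e^{1-\lambda}$. So making $\omega$ fully independent changes $\E[g]$ by at most $2n^2e^{1-\lambda-L}$. For fully independent $\omega$, we have $\E[u(H_\omega)]=u(H)$. The lemma follows because $e^2+2e<13$.
\end{proof}

\subsection{Depth, Work, and Random Bits}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Randomness is used in three places.

\emph{Slices.} Let $b=10K$. A random polynomial of degree less than $33L$ over $\mathbb F_{2^b}$ gives $33L$-wise independent $b$-bit numbers, one per hyperedge. We compare each number with the rounded sampling probability. If we appended independent infinite binary expansions and used exact probabilities, we would get an exact $\rho$-slice. Over all $T$ slices, the two versions differ with probability $O(Tm2^{-b})$. As in Section~\ref{sec:depth}, this changes $\E[u(H')]$ by less than $e^{-K}u(H)$, which fits within the slack in Lemma~\ref{lem:pcontract}. One call to $\Contract$ thus uses $O(TLK)$ bits and polylogarithmic depth.

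\emph{Draws.} A draw is determined by a string of $s=\log_2R+O(TLK)$ bits. Lemma~\ref{lem:round} needs only pairwise independence. We obtain the $Q$ strings of a round as values of one random affine map $\mathbb F_2^{\lceil\log_2Q\rceil}\to\mathbb F_2^s$. This costs $O(sK)$ bits per round.

\emph{Minimum cuts.} Up to a common factor, all weights are integers of size $\poly(N)$. Hypergraph minimum cut reduces to maximum flow~\cite{Law73}. For such capacities, maximum flow reduces in NC to bipartite perfect matching~\cite{KUW86}. Fenner, Gurjar, and Thierauf~\cite{FGT16} gave an RNC algorithm for bipartite perfect matching that uses $O(\log^2\nu)$ random bits on $\nu$ vertices. We use it in place of Lemma~\ref{lem:mincut}.

We repeat it $O(K)$ times to make its error a sufficiently small inverse polynomial, and we use the same bits for all calls. Fix the other random bits. The calls made in an error-free execution are then fixed, and there are $\poly(N)$ of them. By a union bound, all are answered correctly with probability $1-N^{-2}$.

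In total, we use $\log^{O(1)}N$ random bits. The accuracy, depth, and work bounds follow as in Section~\ref{sec:first}, with Lemma~\ref{lem:pcontract} in place of Lemma~\ref{lem:contract}.
\end{proof}

\section{Light Cuts Account for Disconnection}\label{sec:light}

In this section, we prove Theorem~\ref{thm:light}. Here $L$ is a free parameter. The theorem follows from a statement about outcomes with two components.

\begin{lemma}\label{lem:two}
There is an absolute constant $c'$ such that the following holds for all sufficiently large $L$ and all $H$ with at most $e^L$ vertices. The probability that there are exactly two components, and that the cut between them has weight more than $L^{c'}$, is at most $L^{c'}e^{-L}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
Let $L'$ be the maximum of $6L$ and a large constant, and let $x=(L')^{c'}$. Call an outcome \emph{bad} if it is disconnected and no cut of weight at most $x$ fails. Independently of the failures, choose $\nu\in\{1,\dots,n\}$ uniformly. Put each vertex into a set $B$ independently with probability $1-n^{-2/\nu}$.

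Fix a bad outcome and a smallest component $S$. With probability $1/n$, we have $\nu=|S|$. In that case, $B$ misses $S$ with probability $n^{-2}$, and it misses any other given component with probability at most $n^{-2}$. So with probability at least $1/(2n^3)$, the set $B$ misses $S$ and meets every other component.

When this happens, merging $B$ into one vertex leaves exactly two components. The cut between them is $\partial S$, which has weight more than $x$. Applying Lemma~\ref{lem:two} with parameter $L'$ for each fixed $B$, we get
\[
\Pr[\text{bad}]\le2n^3xe^{-L'}\le e^{-L}.
\]
Finally, $x\le L^c$ for a suitable constant $c$.
\end{proof}

The rest of the section proves Lemma~\ref{lem:two}. Fix a sufficiently large $L$.

\subsection{Two Recurrences}

Call $x\ge1$ a \emph{bound} for $H$ if
\[
\Pr[\text{there are exactly two components, and the cut between them has weight}>x]\le xe^{-L}.
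\]
For $1\le\Delta\le L$, let $f(\Delta)$ be the least number that is a bound for all hypergraphs with at most $e^\Delta$ vertices. For $1\le\mu\le\Delta/4$, define $g(\Delta,\mu)$ in the same way for those that also have total weight at most $e^\mu$.

A union bound over all cuts gives $f(\Delta)\le e^\Delta+L$. Trivially, $g(\Delta,\mu)\le e^\mu$. Put $\Delta_0=400\ln L$ and $P=L^{402}$. Then $f(\Delta)\le P$ for $\Delta\le\Delta_0$, and $g(\Delta,\mu)\le P$ for $\mu\le\Delta_0$. We will prove the following two recurrences.

\begin{lemma}\label{lem:f}
If $\Delta\ge\Delta_0$, then $f(\Delta)\le P+2g(\Delta,0.03\Delta)+2e^{32}f(0.99\Delta)$.
\end{lemma}

\begin{lemma}\label{lem:g}
Let $\mu\ge\Delta_0$, and put $\mu_j=2^{2-j}\mu$. Then
\[
g(\Delta,\mu)\le P+\frac{4\Delta}\mu\Big(15f(2\mu)+\sum_{j\ge4:\ \mu_j\ge\Delta_0}2^jg(2\mu,\mu_j)\Big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
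For a large absolute constant $a$, we show that
\[
g(\Delta,\mu)\le P\Delta(4\mu)^{a-1}\qquad\text{and}\qquad f(\Delta)\le P\Delta^a.
\]
We use induction on $\lfloor\Delta\rfloor$, treating $g$ before $f$. The base cases were noted above. Lemma~\ref{lem:g} and the inductive hypothesis give
\[
g(\Delta,\mu)\le P+P\Delta(4\mu)^{a-1}\Big(120\cdot2^{1-a}+8\sum_{j\ge4}2^j2^{(2-j)(a-1)}\Big)\le P\Delta(4\mu)^{a-1}.
\]
Lemma~\ref{lem:f} then gives
\[
f(\Delta)\le P+P\Delta^a\big(2\cdot0.12^{a-1}+2e^{32}\cdot0.99^a\big)\le P\Delta^a.
\]
Hence $f(L)\le L^{402+a}$.
\end{proof}

\subsection{Splitting and Probing}

Both recurrences use two tools. The first lets us treat classes of hyperedges separately.

\begin{fact}\label{fact:split}
Fix numbers $z\ge1$ and $r_i,x_i\ge1$. Run an adaptive exposure on $H$. Call its history \emph{good} if the remaining hyperedges can be partitioned into sets $Z,E_0,E_1,\dots$, depending only on the history, such that:
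\begin{enumerate}
\item the original weight of $Z$ is at most $z$;
\item each $e\in E_i$ has residual weight at least $w_e/r_i$;
\item $x_i$ is a bound for every hypergraph obtained from the residual one by fully exposing all hyperedges outside $E_i$.
\end{enumerate}
Suppose the probability that the history is not good and there are exactly two components is at most $ze^{-L}$. Then $z+\sum_ir_ix_i$ is a bound for $H$.
\end{fact}

\begin{proof}
Fix a good history. Suppose there are two components and their cut has weight more than $z+\sum_ir_ix_i$. Then, for some $i$, the part of the cut in $E_i$ has residual weight more than $x_i$. Conditioning on all hyperedges outside $E_i$ shows that this has probability at most $x_ie^{-L}$. Now take a union bound.
\end{proof}

The second tool is an exposure procedure for vertices of low degree. Let $U$ be a set of vertices of degree at most $y$, where $1\le y\le L$. Let $J=\lceil\log_2y\rceil+1$. Define $t_j=1-2^{-j}$ for $0\le j<J$, and $t_J=1$.

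We go through $U$ in a fixed order. We skip a vertex if it lies in a hyperedge already found to survive, and otherwise we \emph{probe} it. A probe of $v$ passes through levels $j=1,\dots,J$. At level $j$, it exposes the hyperedges of $v$ up to time $t_j$, one at a time. It stops as soon as it finds a survivor. If it finds none, then $v$ is isolated.

The procedure halts early if it finds three isolated vertices. This cannot happen in an outcome with two components. The \emph{depth} of a hyperedge is the largest $j$ such that it has been exposed up to time $t_j$.

\begin{lemma}\label{lem:probe}
With probability at least $1-Le^{-L}$, for every $1\le j\le J$, at most $4L\exp(2^{1-j}y)$ probes enter level $j$. In this case, the hyperedges of depth $j$ have total weight at most $4Ly\exp(2^{1-j}y)$.
\end{lemma}

\begin{proof}
When a probe enters level $j$, its vertex is in no known survivor and has residual degree at most $2^{1-j}y$. Given the past, the vertex is therefore isolated with probability at least $p=\exp(-2^{1-j}y)$.

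Group the probes entering level $j$ into blocks of $\lceil(L+2)/p\rceil$. If there are more than $4L/p$ such probes, then one of the first three blocks was completed without finding an isolated vertex. This has probability at most $3e^{-L-2}\le e^{-L}$. Now sum over the $J\le L$ levels.
\end{proof}

\subsection{Reducing the Number of Vertices}

\begin{proof}[Proof of Lemma~\ref{lem:f}]
Let $H$ have at most $e^\Delta$ vertices, and put $r=e^{0.98\Delta}$.

\emph{Step 1: separating the large ranks.} Expose all hyperedges continuously in time. Let $k_t$ be the number of vertices at time $t$. Let $D_t=\sum_ew_e(|e|-1)$, using original weights and current ranks. Then $k_t$ has drift $-D_t$. Stop as soon as $D_t\le4L(k_t-1)$.

Until then, $(k_t-1)e^{4Lt}$ is a supermartingale. So the probability of not stopping by time $1/2$ is at most $e^{\Delta-2L}\le e^{-L}$. When we stop, $\sum_ew_e|e|\le2D_t\le8Le^\Delta$. The hyperedges of current rank more than $r$ therefore have total weight at most $8Le^{0.02\Delta}\le e^{0.03\Delta}$.

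Let $f^*$ be the least common bound for hypergraphs with at most $e^\Delta$ vertices and ranks at most $r$. Fact~\ref{fact:split} gives
\begin{equation}\label{eq:step1}
f(\Delta)\le1+2g(\Delta,0.03\Delta)+2f^*.
\end{equation}

\emph{Step 2: bounding $f^*$.} Take such a hypergraph. Expose all its hyperedges up to time $1-e^{-s}$, increasing $s$ from $0$. On this time scale, each hyperedge is contracted at a rate equal to its residual weight. Let $k_s$ be the number of vertices, and put $y=0.005\Delta$. Stop as soon as one of the following holds:
\begin{enumerate}
\item[(i)] $k_s\le e^{0.99\Delta}$;
\item[(ii)] at least half of the vertices have residual degree at most $y$.
\end{enumerate}
Before stopping, the drift of $k_s$ is at most $-k_sy/4$, because $|e|-1\ge|e|/2$. Put $q=e^{0.01\Delta}$. A jump of size $i\le r$ satisfies $qi/k_s\le1$, so $(1-i/k_s)^q\le1-qi/(2k_s)$. Hence $k_s^q\,e^{qys/8}$ is a supermartingale until we stop. The probability of not stopping by $s=32$ is therefore at most
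\[
e^{0.01q\Delta}\,e^{-4qy}=e^{-0.01q\Delta}\le e^{-L}.
\]

Suppose that we stop with (ii) but not (i). Probe the set $U$ of vertices of residual degree at most $y$, which has size $|U|>e^{0.99\Delta}/2$. If there are exactly two components, then all but two vertices of $U$ lie in a survivor found by some probe. Each probe finds at most one survivor, of rank at most $r$. If the conclusion of Lemma~\ref{lem:probe} also held, we would get
\[
|U|\le4Le^yr+2=4Le^{0.985\Delta}+2<e^{0.99\Delta}/2,
\]
since $e^{0.005\Delta}\ge L^2$. This is a contradiction. So in this case, the probability of exactly two components is at most $Le^{-L}$.

If we stop with (i) by $s=32$, every residual weight is at least $e^{-32}$ times the original. Fact~\ref{fact:split} gives $f^*\le L+1+e^{32}f(0.99\Delta)$. Substituting in~\eqref{eq:step1} proves the lemma.
\end{proof}

\subsection{Hypergraphs of Small Total Weight}

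\begin{proof}[Proof of Lemma~\ref{lem:g}]
Let $H$ have at most $e^\Delta$ vertices and total weight at most $e^\mu$. Call a vertex \emph{untouched} if it is in no hyperedge found to survive so far. For a vertex set $A$, let $E(A)$ be the set of hyperedges meeting $A$.

\emph{Step 1: making the untouched vertices light.} Expose everything up to time $1/2$. A given set $A$ is entirely untouched with probability $e^{-w(E(A))/2}$. Also,
\[
\sum_Ae^{-\Delta|A|-L}\le(1+e^{-\Delta})^{e^\Delta}e^{-L}\le3e^{-L}.
\]
So, except with probability $3e^{-L}$, every untouched set $A$ satisfies $w(E(A))\le2\Delta|A|+2L$.

Choose an untouched set $A$, possibly empty, that maximizes $w(E(A))-4\Delta|A|$. Let $Z_1=E(A)$. Then $w(Z_1)\ge4\Delta|A|$, so $w(Z_1)\le w(Z_1)/2+2L$. That is, $w(Z_1)\le4L$. By maximality, every untouched vertex $v$ has $w(\partial v\setminus Z_1)\le4\Delta$.

Put $\tau=\mu/(4\Delta)$. Expose $Z_1$ fully, and expose all other hyperedges up to time $1-\tau$. In the residual hypergraph $H_1$, every vertex that is still untouched has degree at most $\mu$.

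\emph{Step 2: probing.} Probe the untouched vertices in $H_1$, with $y=\mu$. The conclusion of Lemma~\ref{lem:probe} holds except with probability $Le^{-L}$. If there are exactly two components, then at most two vertices remain untouched.

The total number of Poisson points in $H$ has mean at most $e^\mu$. By a Chernoff bound, it exceeds $2e^\mu+L$ with probability at most $e^{-L}$. Every residual vertex is untouched or contains a survivor. So, outside the exceptional events, at most $2e^\mu+L+2\le e^{2\mu}$ vertices remain.

\emph{Step 3: splitting by depth.} Let $Z$ consist of $Z_1$ and the hyperedges of depth $J$. Since $2^{1-J}\mu\le1$, its original weight is at most $4L+4eL\mu/\tau\le48L^2$. The exceptional events have total probability at most $(L+4)e^{-L}$. So we may take $z=48L^2$ in Fact~\ref{fact:split}.

For $0\le j<J$, let $E_j$ be the set of remaining hyperedges of depth $j$ outside $Z_1$. Their residual weights are $\tau2^{-j}$ times the originals, so we take $r_j=2^j/\tau$. For $j\ge1$, Lemma~\ref{lem:probe} bounds the residual weight of $E_j$ by $4L^2e^{\mu_j/2}$. Since $4L^2\le e^{\Delta_0/2}$, this is at most $e^{\max\{\mu_j,\Delta_0\}}$. We may therefore take
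\[
x_j=\begin{cases}
f(2\mu)&\text{if }j\le3,\\
g(2\mu,\mu_j)&\text{if }j\ge4\text{ and }\mu_j\ge\Delta_0,\\
e^{\Delta_0}=L^{400}&\text{otherwise.}
\end{cases}
\]
Since $\sum_{j<J}r_j\le4\mu/\tau=16\Delta$, the last case contributes at most $16L^{401}$ to $\sum_jr_jx_j$. As $48L^2+16L^{401}\le P$, Fact~\ref{fact:split} gives the lemma.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that hypergraph unreliability can be approximated with polynomial work, polylogarithmic depth, and polylogarithmically many random bits, all at once. The natural final goal is a deterministic fully polynomial scheme, and we do not reach it.

Any such scheme must handle monotone DNF counting. Given nonempty terms $C_1,\dots,C_k$, create vertices $v_0,v_1,\dots,v_k$. For each variable $x$, create the hyperedge $\{v_0\}\cup\{v_i:x\in C_i\}$, which fails when $x$ is true. The hypergraph disconnects exactly when some term is satisfied. Derandomizing DNF counting is a long-standing problem~\cite{LV96,GMR13}, and we know of no published deterministic fully polynomial scheme for it.

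Two other questions remain. One is to bring the work close to linear while keeping the depth polylogarithmic. The other is to find the right bound in Theorem~\ref{thm:light}, where we conjecture that $L^c$ can be replaced by $O(L\log n)$.

\end{document}
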